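\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\av}[1]{\big\langle #1 \big\rangle}
\newcommand{\bx}{{\bf Q.E.D.}}

\title[Chern numbers and compatible Einstein metrics]{A short proof of
the Chern number obstructions to $\om$-compatible Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dr\u{a}ghici found restrictions on the symplectic Chern numbers of a
compact symplectic manifold carrying a compatible Einstein metric. We
give a short, self-contained proof of his theorem, with better
constants. The integral formula on which it rests is obtained by
pairing the curvature with the exterior derivative of $J\na J$.

\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject
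Classification}: 53C25
\end{abstract}

\maketitle

\section{Introduction}

The background of this note is a problem posed in 1969 which, as far
as we know, remains unsolved.

\vspace{0.1cm}
\noindent {\bf Conjecture (Goldberg \cite{Go}):} A compact almost
K\"ahler manifold whose metric is Einstein is K\"ahler.
\vspace{0.1cm}

An {\it almost K\"ahler structure} $(g,J,\om)$ consists of a metric
$g$ and an orthogonal almost complex structure $J$ for which
$\om=g(J\cdot,\cdot)$ is closed. One also says that $g$ is
$\om$-{\it compatible}. The first Chern class $c_1$ of $J$ depends
only on $\om$. Hence, for a compact symplectic manifold
$(M^{2n},\om)$, the ratio
$$ Q=\frac{(c_1^2\vee[\om]^{n-2})(M)\cdot[\om]^n(M)}
{\big((c_1\vee[\om]^{n-1})(M)\big)^2} $$
is a symplectic invariant whenever its denominator is non-zero. If
there is a compatible Einstein metric, the conjecture predicts $Q=1$.
We assume $n\geq2$, since on a surface every compatible metric is
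K\"ahler.

Sekigawa \cite{Se} settled the case of non-negative scalar curvature
by means of an integral formula. He found it by comparing the first
Pontrjagin forms of the Levi-Civita and Hermitian connections.
Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM} gave a second proof,
which computes the Laplacian of the $*$-scalar curvature from the
Weitzenb\"ock formula for the full curvature tensor. Their identity is
the starting point of later work such as \cite{Ki, Xie}.

Using Sekigawa's formula, Dr\u{a}ghici \cite[Theorem 1]{Dr} proved
part {\bf A} of the theorem below and, under the hypothesis of part
{\bf B}, the inequalities
\begin{equation}\label{old}
\frac{n-(25/9)}{n-1}<Q<\frac{25}{9}\quad(2n\geq6),\qquad\quad
\frac23<Q<\frac94\quad(2n=4).
\end{equation}
We prove his theorem in the following stronger form.

\begin{theo}\label{main}
Let $g$ be an $\om$-compatible Einstein metric on a compact symplectic
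manifold $(M^{2n},\om)$.
\begin{itemize}
\item[{\bf A.}] If $(c_1\vee[\om]^{n-1})(M)\geq0$, then $(g,J,\om)$ is
K\"ahler-Einstein and $c_1$ is a non-negative multiple of $[\om]$.
\item[{\bf B.}] If $(c_1\vee[\om]^{n-1})(M)<0$, then
\begin{equation}\label{new}
\frac{n-(5/3)}{n-1}\leq Q\leq\frac43 ,
\end{equation}
and $Q\geq3/4$ when $2n=4$. In particular, the strict inequalities
(\ref{old}) hold.
\end{itemize}
\end{theo}

The constant $3/4$ is due to LeBrun; it is reported without proof in
\cite{Dr}. We have not found the upper bound in (\ref{new}), or the
lower bound for $2n\geq 6$, in the literature.

Both stages of the earlier argument are shortened. First, we prove the
Einstein case of Sekigawa's formula directly. The curvature of an
Einstein metric is closed and co-closed, and it is enough to test these
two equations against the 1-form $J\na J$. Neither Pontrjagin forms nor
the Laplacian of the curvature have to be computed. Second, we deduce
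the theorem from one quadratic inequality for the mean value of
$|\na\om|^2$. This replaces the $L^2$-estimates of the Ricci tensor in
\cite{Dr}, the study of their equality cases, and the integrability
theorem used there to get a strict inequality in dimension 4.

Section 2 sets up the classical identities, Section 3 contains the
proof, and Section 4 applies the new constants to products.

\section{Preliminaries}

Let $(M^{2n},g,J,\om)$ be almost K\"ahler, with ${\rm Ric}=\la g$,
Levi-Civita connection $\na$ and volume form $\si=\om^n/n!$. Sums run
over a local orthonormal frame $\{e_i\}$. We identify 2-forms with
skew endomorphisms by $\xi(X,Y)=g(\xi X,Y)$, and put
$(\xi,\eta)=-\frac12{\rm tr}(\xi\eta)$. Thus $\om=J$ and $|\om|^2=n$.
Every 2-form splits orthogonally as
$$ \xi=\tfrac1n(\xi,\om)\,\om+\xi_0+\xi'', $$
where $\xi_0$ commutes and $\xi''$ anti-commutes with $J$. We write
$\La''$ for the bundle of forms anti-commuting with $J$. The map
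$\xi\mapsto J\xi$ is an orthogonal complex structure on $\La''$. The
pointwise Hodge-Riemann relations \cite[\S1.2]{Hu} read
\begin{align}
\label{w1} \xi\wedge\om^{n-1}&=(n-1)!\,(\xi,\om)\,\si,\\
\label{w2} \xi\wedge\eta\wedge\om^{n-2}&=(n-2)!\,
\big[(\xi,\om)(\eta,\om)-(\xi,\eta)+2(\xi'',\eta'')\big]\,\si .
\end{align}

A $\La^2$-valued 2-form $F$ is also viewed as the endomorphism
$F(\xi)=\frac12\sum F_{e_i,\xi e_i}$ of $\La^2$. Linear maps between
sub-bundles of $\La^2$ carry the Hilbert-Schmidt inner product. In
this way the curvature $R_{X,Y}=\na_{[X,Y]}-[\na_X,\na_Y]$ is a
symmetric endomorphism of $\La^2$. We use two standard facts about
Einstein metrics \cite{Be}. The second Bianchi identity and its trace
give
\begin{equation}\label{bianchi}
d^\na R=0,\qquad\delta^\na R=0,
\end{equation}
and the Hodge Laplacian on 2-forms is
$\Delta\xi=\na^*\na\xi+2\la\xi-2R(\xi)$. Both $\om$ and
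$*\om=\om^{n-1}/(n-1)!$ are closed, so $\Delta\om=0$. That is,
\begin{equation}\label{alpha}
R(\om)=\la\om+\alpha,\qquad\mbox{where }\ \alpha=\tfrac12\na^*\na\om .
\end{equation}

Differentiating $J^2=-1$ shows that $\na_X\om\in\La''$, so this form
has no $(1,1)$ part. For $Z,W$ of type $(1,0)$ and $U$ of type $(0,1)$
we get $0=d\om(U,Z,W)=(\na_U\om)(Z,W)$. Hence $\na\om$ vanishes unless
its three arguments have the same type, and so
$\na_{JX}J=(\na_XJ)J$. We thus have two expressions for one
$\La^2$-valued 1-form,
\begin{equation}\label{B}
B_X=J\na_XJ=-\na_{JX}J .
\end{equation}
Define a $J$-invariant 2-form $\beta$ and a function $f$ by
$$ \beta(X,Y)=\tfrac12(\na_{JX}\om,\na_Y\om)
=-\tfrac12(J\na_XJ,\na_YJ),\qquad f=\tfrac14\sum|\na_{e_i}\om|^2 . $$
Since $|\om|$ is constant, $(\na^*\na\om,\om)=4f$. Therefore
\begin{equation}\label{traces}
(\alpha,\om)=2f,\qquad
(\beta,\om)=\tfrac12\sum\beta(e_i,Je_i)=f .
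\end{equation}

Let $F=d^\na B$, that is, $F_{X,Y}=(\na_XB)_Y-(\na_YB)_X$. The Ricci
identity
\begin{equation}\label{ricci}
\na^2_{X,Y}J-\na^2_{Y,X}J=-[R_{X,Y},J]=2J(R_{X,Y})''
\end{equation}
and the first expression in (\ref{B}) give
\begin{equation}\label{F1}
F_{X,Y}=[\na_XJ,\na_YJ]-2(R_{X,Y})'' .
\end{equation}

Finally, the connection $\na-\frac12B$ preserves $g$ and $J$. Its
curvature is
$$ \widetilde R_{X,Y}=R_{X,Y}+\tfrac12F_{X,Y}-\tfrac14[B_X,B_Y]
=R_{X,Y}-(R_{X,Y})''+\tfrac14[\na_XJ,\na_YJ], $$
and the closed form $\widetilde\rho(X,Y)=(\widetilde R_{X,Y},\om)$
represents $2\pi c_1$. Since
$([\na_XJ,\na_YJ],J)=2(J\na_XJ,\na_YJ)=-4\beta(X,Y)$, we obtain
\begin{equation}\label{chern}
\widetilde\rho=R(\om)-\beta=\la\om+\alpha-\beta .
\end{equation}

\section{Proof of Theorem 1}

By (\ref{chern}), we need to control $\alpha$ and $\beta$. The required
estimate is due to Sekigawa \cite{Se}.

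\begin{prop}\label{key}
On a compact almost K\"ahler manifold with ${\rm Ric}=\la g$,
$$ \int_M\big(|\alpha|^2+|\beta|^2+2\la f\big)\,\si\leq0 . $$
\end{prop}

\noindent{\it Proof:} Define $S:\La''\to\La''$ by $S\xi=R(\xi)''$. By
(\ref{B}), the commutator in (\ref{F1}) is unchanged when $X,Y$ are
replaced by $JX,JY$. It therefore vanishes on $\La''$, and
\begin{equation}\label{FS}
F|_{\La''}=-2S .
\end{equation}

Now compute $F$ from the second expression in (\ref{B}), which gives
$$ (\na_XB)_Y=-\na^2_{X,JY}J-\na_{(\na_XJ)Y}J . $$
For any 2-form $\xi$ we have $F(\xi)=\sum(\na_{e_i}B)_{\xi e_i}$.
Contracting $d\om=0$ with $\xi$ yields
$\sum(\na_{e_i}J)\xi e_i=-\sum(\na_{e_i}\om,\xi)\,e_i$. Hence
\begin{equation}\label{F2}
F(\xi)=T\xi-\sum\na^2_{e_i,J\xi e_i}J,\qquad\mbox{where }\
T\xi=\sum(\na_{e_i}\om,\xi)\,\na_{e_i}\om .
\end{equation}
Note that $T$ is zero on the orthogonal complement of $\La''$. Taking
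$\xi=\om$, we get
\begin{equation}\label{Fom}
F(\om)=-\na^*\na\om=-2\alpha .
\end{equation}
If instead $\xi\in\La''$, then $J\xi$ is skew, so (\ref{ricci}) and
(\ref{FS}) turn (\ref{F2}) into
\begin{equation}\label{gray}
T\xi=2JS(J\xi)-2S\xi .
\end{equation}
Thus $|T|\leq4|S|$. As
$|T|^2=\sum_{i,j}(\na_{e_i}\om,\na_{e_j}\om)^2=8|\beta|^2$, this says
\begin{equation}\label{betaS}
|\beta|^2\leq2|S|^2 .
\end{equation}

It remains to pair $F=d^\na B$ with $R$, using (\ref{bianchi}). From
$\delta^\na R=0$ we have $\int_M(R,F)\,\si=0$. From $d^\na R=0$ we have
$(R\wedge F)=d(R\wedge B)$, where the values of the forms are paired by
the inner product of $\La^2$. Apply Stokes' theorem, and then
(\ref{w2}) to the components of $R$ and $F$ in an orthonormal basis of
$\La^2$:
\begin{align*}
0&=\frac1{(n-2)!}\int_M(R\wedge F)\wedge\om^{n-2}\\
&=\int_M\big[(R(\om),F(\om))-(R,F)+2(R|_{\La''},F|_{\La''})\big]\,\si\\
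&=-2\int_M\big[(\la\om+\alpha,\alpha)+2|S|^2\big]\,\si .
\end{align*}
The last step uses (\ref{alpha}), (\ref{FS}) and (\ref{Fom}). The claim
follows from (\ref{traces}) and (\ref{betaS}). \bx

\vspace{0.2cm}
{\it Remark:} The last display is the Einstein case of Sekigawa's
formula. The idea of integrating an exact 4-form against $\om^{n-2}$ is
also his. Up to a constant, $(R\wedge B)$ is the term linear in $B$ of
the Chern-Simons form relating the two connections, and the proof above
shows that this term suffices. Relation (\ref{gray}) is Gray's identity
\cite{Gr}, which is derived from (\ref{B}) in \cite{Ki} as well.

\vspace{0.2cm}
\noindent{\it Proof of Theorem 1, {\bf A}.} Write $\av{u}$ for the mean
value of a function $u$ on $M$, and set
$$ m=\av{f}\geq0,\qquad v=\av{f^2}-m^2\geq0,\qquad a=n\la+m . $$
By (\ref{traces}) and (\ref{chern}), $(\widetilde\rho,\om)=n\la+f$. So
(\ref{w1}) gives Blair's formula \cite{Bl} in the form
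\begin{equation}\label{a}
a=2\pi n\,\frac{(c_1\vee[\om]^{n-1})(M)}{[\om]^n(M)} .
\end{equation}
By (\ref{traces}) again, $n\av{|\alpha|^2+|\beta|^2}=5m^2+E$, where
$$ E=5v+n\av{|\alpha''|^2+|\alpha_0|^2+|\beta_0|^2} . $$
Proposition \ref{key} says that $5m^2+E\leq-2n\la m=-2(a-m)m$, that is,
\begin{equation}\label{quad}
0\leq E\leq-2am-3m^2 .
\end{equation}
If $a\geq0$, this forces $m=0$. Then $\na\om=0$, so the structure is
K\"ahler, and $2\pi c_1=\la[\om]$ with $\la=a/n\geq0$. \bx

\vspace{0.2cm}
\noindent{\it Proof of Theorem 1, {\bf B}.} Now $a<0$. By (\ref{w2})
and (\ref{chern}),
$$ 4\pi^2n^2\,\frac{(c_1^2\vee[\om]^{n-2})(M)}{[\om]^n(M)}
=\av{(n\la+f)^2}+\frac n{n-1}\av{|\alpha''|^2-|\alpha_0-\beta_0|^2}. $$
The left side is $a^2Q$ by (\ref{a}), and $\av{(n\la+f)^2}=a^2+v$.
Hence
\begin{equation}\label{Q}
a^2(Q-1)=v+\frac n{n-1}\av{|\alpha''|^2-|\alpha_0-\beta_0|^2} .
\end{equation}
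Since $|\alpha_0-\beta_0|^2\leq2|\alpha_0|^2+2|\beta_0|^2$, the right
side lies between $-2E/(n-1)$ and $E$. Completing the square in
(\ref{quad}) gives $E\leq a^2/3$. Therefore
$$ -\frac{2}{3(n-1)}\leq Q-1\leq\frac13, $$
which is (\ref{new}).

Let $2n=4$. The bundle $\mathbb R\om\oplus\La''$ of self-dual forms is
parallel, so $\alpha_0=0$. As $\La''$ has rank 2, the map
$X\mapsto\na_X\om$ has a non-zero kernel at each point. So $\beta$ is
degenerate and $\beta\wedge\beta=0$, which by (\ref{w2}) means
$2|\beta_0|^2=f^2$. In particular $E\geq m^2$, and (\ref{quad}) gives
$m\leq|a|/2$. Now (\ref{Q}) yields
$$ a^2(Q-1)\geq v-\av{f^2}=-m^2\geq-a^2/4, $$
that is, $Q\geq3/4$. \bx

\section{Examples}

The following family was considered in \cite[Proposition 5]{Dr}, where
it is credited to LeBrun. With the constants of Theorem \ref{main}, it
gives obstructed symplectic forms whatever the dimensions of the two
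factors.

\begin{prop}
Let $(M_1^{2n_1},\eta)$ and $(M_2^{2n_2},\mu)$ be compact symplectic
manifolds with $c_1(M_1)=-[\eta]$ and $c_1(M_2)=-[\mu]$, ordered so
that $1\leq n_1\leq n_2$. For all large $t$, no Einstein metric on
$M_1\times M_2$ is compatible with $\om_t=\eta+t\mu$.
\end{prop}

\noindent{\it Proof:} Put $n=n_1+n_2$. The form $\xi=\eta+\mu$
represents $-c_1$. For a product metric compatible with $\om_t$ we have
$\xi''=0$, $(\xi,\om_t)=n_1+n_2/t$ and $|\xi|^2=n_1+n_2/t^2$. The
algebraic identities (\ref{w1}) and (\ref{w2}) give
$$ (n-1)(1-Q)=\frac{n_1n_2(t-1)^2}{(n_1t+n_2)^2} . $$
As $t\to\infty$ this tends to $n_2/n_1\geq1$, whereas (\ref{new}) would
bound it by $2/3$. \bx

\vspace{0.2cm}
{\it Remark:} For $2n\geq6$, the same computation contradicts
(\ref{old}) for large $t$ only when $n_2/n_1>16/9$.

\begin{thebibliography}{99}

\bibitem{ADM} V. Apostolov, T. Dr\u{a}ghici and A. Moroianu, {\it A
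splitting theorem for K\"ahler manifolds whose Ricci tensors have
constant eigenvalues}, Internat. J. Math. {\bf 12} (2001), 769--789.

\bibitem{Be} A. L. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem{Bl} D. E. Blair, {\it The ``total scalar curvature'' as a
symplectic invariant and related results}, Proc. 3rd Congress of
Geometry (Thessaloniki, 1991), 79--83.

\bibitem{Dr} T. Dr\u{a}ghici, {\it Symplectic obstructions to the
existence of $\om$-compatible Einstein metrics}, arXiv:math/0310126.

\bibitem{Go} S. I. Goldberg, {\it Integrability of almost K\"ahler
manifolds}, Proc. Amer. Math. Soc. {\bf 21} (1969), 96--100.

\bibitem{Gr} A. Gray, {\it Curvature identities for Hermitian and
almost Hermitian manifolds}, T\^ohoku Math. J. {\bf 28} (1976),
601--612.

\bibitem{Hu} D. Huybrechts, {\it Complex geometry: an introduction},
Springer, 2005.

\bibitem{Ki} K.-D. Kirchberg, {\it Some integrability conditions for
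almost K\"ahler manifolds}, J. Geom. Phys. {\bf 49} (2004), 101--115.

\bibitem{Se} K. Sekigawa, {\it On some compact Einstein almost K\"ahler
manifolds}, J. Math. Soc. Japan {\bf 39} (1987), 677--684.

\bibitem{Xie} J. Xie, {\it K\"ahlerity of complete almost-K\"ahler
gradient shrinking Ricci solitons}, arXiv:2609.00840.

\end{thebibliography}

\end{document}
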